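# An exact criterion for periodic orbits in the scattering functions of systems with mixed phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For classical scattering with two degrees of freedom, we prove that four conditions on the scattering functions along one line of initial conditions select exactly the sequences of trajectories generated by unstable periodic orbits. Period, eigenvalue, multiplicity and symmetry follow for every such orbit visible from the line, and no spurious orbit appears. The result holds for hyperbolic systems and for generic Hamiltonians, including those with KAM islands. An example shows that the criterion can fail at a saddle connection.

---

The inverse problem of classical chaotic scattering asks what asymptotic measurements reveal about the trajectories that never escape. Early answers concerned the topology of the chaotic saddle [1] and the outer periodic orbits [2]. Bütikofer, Jung and Seligman [3] proposed to read periods and eigenvalues of inner orbits from suitably filtered sequences of intervals of continuity (IOC). Later work treated symmetries [4] and the rotation around a large stable island [5]. The method of [3] rests on the fact that a periodic orbit produces regular sequences. An inverse method needs the converse, which was supported by numerical evidence only.

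The rigorous results known to us go in other directions. Travel times of all trajectories determine the flow on the non-trapped part of phase space [6]. For geodesic flows with a uniformly hyperbolic trapped set there are rigidity theorems based on complete scattering data [7,8]. For dispersing billiards, Lyapunov exponents follow from the lengths of periodic orbits whose symbolic labels are given in advance [9]. None of these recovers the periodic orbits of a system with mixed phase space.

In this article we prove the missing converse. We use a single line of initial conditions and assume no hyperbolicity, symbolic dynamics or clock. After stating the criterion we recall how a periodic orbit generates sequences. We then show that nothing else generates them under one non-degeneracy condition, and that this condition is generic. A solvable model illustrates what happens when it fails.

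Let $\varphi_t$ be the flow of a $C^\infty$ Hamiltonian with two degrees of freedom on a regular energy surface. The interaction region $M$ is a compact part of this surface with smooth boundary. We assume that any trajectory tangent to $\partial M$ touches $M$ quadratically from outside, so that all others enter and leave transversally. The set $K$ of points that stay in $M$ for all times is compact and lies in the interior of $M$. Stable islands belong to the interior of $K$. Its boundary $\partial K$, which is also invariant, plays the role of the chaotic saddle.

A *line* is a smooth curve $\gamma(s)$, with $s$ in an open interval, in the part of $\partial M$ where the flow enters. The scattering functions are the time $\tau(s)\le\infty$ spent in $M$ and the exit point $y(s)$. The IOC are the components of $\{\tau<\infty\}$. Adding a continuous function of the entry and exit points to $\tau$, as in the usual time delay, affects none of the conditions below.

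For a hyperbolic periodic orbit $\sigma\subset K$, let $T_\sigma$ be its primitive period and $\lambda_\sigma$ its expanding eigenvalue, which may be negative. Its Lyapunov exponent is $\Lambda_\sigma=T_\sigma^{-1}\log|\lambda_\sigma|$. The manifolds $W^s(\sigma)$ and $W^u(\sigma)$ consist of the points that tend to $\sigma$ in forward and backward time without leaving $M$. Removing $\sigma$ from them leaves their *branches*. We put $Y_\sigma=W^u(\sigma)\cap\partial M$, and call $\sigma$ *visible* if the line meets $W^s(\sigma)$ and $Y_\sigma\neq\emptyset$.

The line is *transversal* if it is tangent to no $W^s(\sigma)$. There are only countably many $\sigma$, so by Sard's theorem almost every line of fixed incoming angle is transversal.

We call a sequence $s_n$, with finite $\tau_n=\tau(s_n)$ and with $y_n=y(s_n)$, *regular* if:

- **(R1)** $\tau_{n+1}-\tau_n\to T$ with $0<T<\infty$;
- **(R2)** $y_n$ converges to a point $y^*$;
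- **(R3)** for some constant $C$, $\tau(s)\ge\tau_n-C$ for all $n$ and all $s$ between $s_n$ and $s_{n+1}$;
- **(R4)** $s_n$ converges exponentially fast to a parameter $s^*$ of the line.

The first three conditions are a limiting form of the tests in the second method of [3], where $C=0$. The fourth replaces the convergence of the ratios of IOC lengths. The $s_n$ need not lie in different IOC, so outer orbits are included. Our only dynamical assumption is:

- **(N)** No unstable branch of a hyperbolic periodic orbit is contained in $\partial K$.

**Theorem 1.** *(a) Assume (N). For every regular sequence there is a unique hyperbolic periodic orbit $\sigma$ with $\gamma(s^*)\in W^s(\sigma)$ and $y^*\in Y_\sigma$. Moreover $T=qT_\sigma$ for an integer $q\ge1$. If the line is transversal to $W^s(\sigma)$ at $s^*$, then*

$$\frac{s_n-s_{n-1}}{s_{n+1}-s_n}\longrightarrow\lambda_\sigma^{\,q}.\tag{1}$$

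*(b) If the line crosses $W^s(\sigma)$ transversally at $s^*$, then for every $y^*\in Y_\sigma$ and every $q\ge1$ there is a regular sequence with limits $s^*$, $y^*$ and $T=qT_\sigma$.*

**Theorem 2.** *(a) Condition (N) holds if $K$ is uniformly hyperbolic.*

*(b) Let $M$ lie in a closed energy surface of contact type. For a residual set of Hamiltonians in a $C^\infty$ neighbourhood of the given one, every branch of every hyperbolic periodic orbit in $\partial K$ reaches $\partial M$. In particular (N) holds, and each of these orbits is visible from some line.*

Part (b) covers smooth potential scattering. One may replace the potential outside the interaction region by a confining wall, and regular compact energy levels of kinetic plus potential energy are of contact type [10]. Orbits in the interior of $K$ cannot be recovered by any method, since changing the Hamiltonian there leaves the scattering functions unchanged.

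We begin with the direct problem, which is essentially known [2,3]. Fix $\sigma$ and $p\in\sigma$, and write $\lambda=\lambda_\sigma$. By Hartman's theorem [11], a smooth planar map is $C^1$-conjugate to its linear part near a saddle. A small section through $p$ therefore has $C^1$ coordinates in which the first return map is $(u,v)\mapsto(\lambda u,v/\lambda)$. We scale them so that this holds on $Q=\{|u|,|v|\le1\}$, with trajectories staying in $M$ between returns.

The return time $r(u,v)$ is $C^1$, and $r(0,0)=T_\sigma$. While the iterates stay in $Q$, the deviations $r-T_\sigma$ are bounded by two geometric series, so $j$ returns take a time $jT_\sigma+O(1)$. A point of $Q$ with $u\ne0$ thus reaches the rim $Q'=Q\cap\{|u|\ge1/|\lambda|\}$ after a time $D(u)+O(1)$, where

$$D(u)=\Lambda_\sigma^{-1}\log(1/|u|),\qquad D(0)=\infty .$$

Suppose the trajectory of $s^*$ crosses $Q$ at $(0,v^*)$, with $|v^*|<1$. Its neighbours cross at a time $t(s)$ in a point $(u(s),v(s))$, and transversality means $u'(s^*)\neq0$. Let the trajectory through $(u^*,0)$, with $0<|u^*|<1$, exit at $y^*$ after a time $t^*$. If $s_n\to s^*$ and $\lambda^{j_n}u(s_n)\to u^*$, then $y_n\to y^*$ and

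$$\tau_n=j_nT_\sigma+a_{\rm in}+a_{\rm out}(y^*)+O\big(|s_n-s^*|+|y_n-y^*|+|\lambda|^{-j_n/2}\big),\tag{2}$$

where

$$a_{\rm in}=t(s^*)+\sum_{i\ge0}\big[r(0,\lambda^{-i}v^*)-T_\sigma\big],\qquad a_{\rm out}(y^*)=t^*+\sum_{i\ge1}\big[r(\lambda^{-i}u^*,0)-T_\sigma\big].$$

To see this, split the sum of the $j_n$ return times in the middle. Replace the points of the first half by $(0,\lambda^{-i}v^*)$ and those of the second half by $(\lambda^{-i}u^*,0)$, and use that $r$ is Lipschitz.

**Proof of Theorem 1(b).** Choose $(u^*,0)$ on the past of $y^*$. For large $n$ define $s_n$ near $s^*$ by $u(s_n)=\lambda^{-qn}u^*$. Then (R2) and (R4) hold, and (2) gives (R1). Between $s_n$ and $s_{n+1}$ we have $|u(s)|\le|u(s_n)|$. These trajectories make at least $qn$ returns, which gives (R3). ∎

We now turn to the inverse problem. The difficulty is that we have no expansion rates or distortion bounds along the trajectory of $s^*$, which might wander among islands. We shall follow a shrinking piece of the line, and show that it yields either a periodic orbit or a branch forbidden by (N).

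**Proof of Theorem 1(a).** Constants denoted by $C$ do not depend on $s$, $n$ or $k$. Dropping finitely many terms, we assume $T/2\le\tau_{n+1}-\tau_n\le2T$. We have $\tau(s^*)=\infty$, because $\tau$ is continuous where it is finite. Let $A_n$ be the closed interval between $s^*$ and $s_n$. Apart from $s^*$, it is covered by the intervals between consecutive members from $s_n$ on. Hence (R3) gives

$$\tau\ge\tau_n-C\quad\text{on }A_n.\tag{3}$$

*Step 1: following a piece of the line.* We use an elementary version of Yomdin's reparametrization [12], centred at $s^*$. The saturated times below are analogous to Burguet's geometric times [13].

Embed a neighbourhood of $M$ in a Euclidean space and extend the vector field to one of compact support. Let $f=\varphi_1$, and let $L\ge2$ bound the norm of its derivative. By (R1) and (R4) there is $\beta<1$ with $|s_n-s^*|\le C\beta^{\tau_n}$. Fix $\theta\in(\beta,1)$ and an integer $m\ge3$ with $2L\theta^m\le1$.

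For a small $\delta>0$ we construct intervals $J_k=[s^*-\rho_k,s^*+\rho_k]$ such that the curves $c_k(\xi)=\varphi_k\gamma(s^*+\rho_k\xi)$, $|\xi|\le1$, satisfy

$$\|c_k'\|_\infty\le\delta,\qquad\|c_k^{(m)}\|_\infty\le\delta.\tag{4}$$

For $k=0$ any small $\rho_0$ will do. Given (4), the intermediate derivatives are $O(\delta)$ by the Landau–Kolmogorov inequality. In the chain rule for $(f\circ c_k)^{(m)}$, every term except the one containing $c_k^{(m)}$ has at least two derivatives of $c_k$ as factors. Thus

$$\|(f\circ c_k)^{(m)}\|_\infty\le L\delta+O(\delta^2)\le2L\delta .$$

Put $\rho_{k+1}=\theta_k\rho_k$, where $\theta_k$ is the largest number in $(0,\theta]$ for which the first bound in (4) holds at time $k+1$. The second bound then holds by the choice of $m$. Also $\theta_k\ge\theta/L$. We call the time $k+1$ *saturated* if $\theta_k<\theta$. In that case $\|c_{k+1}'\|_\infty=\delta$.

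Since $\rho_k\le\theta^j\rho_{k-j}$, we obtain

$$\operatorname{diam}\varphi_{k-t}\gamma(J_k)\le C\delta\,\theta^{t},\qquad0\le t\le k.\tag{5}$$

After time $1$ the trajectory of $s^*$ keeps a positive distance from $\partial M$. For small $\delta$ and $\rho_0$, (5) therefore gives $\tau>k$ on $J_k$. So $J_k$ does not contain the last $s_n$ with $\tau_n\le k$, and $\rho_k\le C\beta^k$. If $N_k$ of the first $k$ times are saturated, we also have $\rho_k\ge\rho_0\theta^kL^{-N_k}$. Consequently

$$\liminf_{k\to\infty}\frac{N_k}{k}\ge\frac{\log(\theta/\beta)}{\log L}>0.\tag{6}$$

Let $n(k)$ be the least index such that $s_n\in J_k$ for all $n\ge n(k)$. We define the *lag* $\ell_k=\tau_{n(k)}-k>0$.

*Step 2: the lag does not tend to infinity.* Suppose $\ell_k\to\infty$. Since $s_{n(k)-1}\notin J_k$, one half of $J_k$ lies in $A_{n(k)-1}$. On that half, $\tau\ge k+\ell_k-C$ by (3).

Let $G$ be the compact set of limit points of $c_k(0)$ along saturated times. For $z\in G$, choose saturated times along which $c_k(0)\to z$, the half just found is always the same, and $c_k$ converges in $C^{m-1}$ to a curve $c$. The corresponding half of $c$ has three properties.

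1. It lies in $\partial K$. Its points stay in $M$ in both time directions, and they are limits of points that came from the line.
2. Its backward images have diameter at most $C\theta^t$, by (5).
3. It is not constant. Otherwise the derivatives of $c$ of orders $1,\dots,m-1$ would vanish at $0$. As $c^{(m-1)}$ is $\delta$-Lipschitz, this would give $\|c'\|_\infty\le\delta/(m-1)!$, whereas $\|c'\|_\infty=\delta$.

Take a weak limit of the time averages along the trajectory of $s^*$. By (6), it gives positive mass to every closed neighbourhood of the compact set $\bigcup_{0\le t\le1}\varphi_tG$, with a uniform lower bound, and hence to this set itself. So does one of its ergodic components, $\mu$. Thus $\mu$-almost every point is the endpoint of a non-constant arc in $\partial K$ that shrinks exponentially in backward time.

The flow preserves volume, so the exponents of $\mu$ are $\chi,0,-\chi$ with $\chi\ge0$. We need two standard results.

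- *Unstable manifold theorem* [14]. For almost every $z$ and any $C$ and $\theta<1$, each $z'$ sufficiently close to $z$ with $|\varphi_{-t}z'-\varphi_{-t}z|\le C\theta^t$ for all $t\ge0$ lies in the local strong unstable manifold of $z$. This manifold is a curve if $\chi>0$ and a point if $\chi=0$.
- *Pesin blocks and Katok's closing lemma* ([15]; for flows see [16]). If $\chi>0$, there are a square transversal to the flow and a compact set $B$ near its centre, on which $\mu$ induces a non-zero measure $\nu$, with the following properties. The stable and unstable curves of each $z\in B$ are nearly vertical and nearly horizontal graphs across the square, continuous in $z$. Every point of the support of $\nu$ is a limit of hyperbolic periodic points whose stable curves are also nearly vertical graphs across the square.

By the first result, $\chi>0$, and almost every $z$ is the endpoint of a segment of its unstable curve contained in $\partial K$. If $\mu$ is carried by a periodic orbit, this segment generates a whole branch, contrary to (N).

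Otherwise we use a standard argument (compare [17]). Each stable curve has $\nu$-measure zero. If one did not, its forward images would concentrate a fixed mass on a bounded piece of one trajectory, which would then be periodic.

The stable curves are pairwise disjoint or equal, so they are ordered from left to right. Label them by their abscissa $h$ on the horizontal axis. The distribution of $h$ has no atoms. Hence, for almost every $z$, every one-sided neighbourhood of $h(z)$ has positive mass.

Choose such a $z$, typical for $\mu$, and suppose its segment in $\partial K$ points to the right. There are typical points $z',z''$ in the support of $\nu$ with $h(z)<h(z')<h(z'')$, such that the stable curve of $z''$ crosses the segment. A hyperbolic periodic point close enough to $z'$ lies between the stable curves of $z$ and $z''$. Its own stable curve meets neither of them, since $z$ and $z''$ are not asymptotic to a periodic orbit. It therefore crosses the segment transversally at an interior point.

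By the inclination lemma, the forward images of the segment accumulate on the whole unstable manifold of this periodic orbit. That manifold then lies in $\partial K$, again contrary to (N).

*Step 3: the periodic orbit.* From now on $k$ runs through a subsequence with $\ell_k\to\ell<\infty$. By (R1) and (R2), for each $j\ge0$,

$$\varphi_k\gamma(s_{n(k)+j})\longrightarrow w_j:=\varphi_{-\ell-jT}(y^*).$$

Both $s_{n(k)}$ and $s_{n(k)+1}$ belong to $J_k$. Applying (5) with $t=jT$ gives $|w_j-w_{j+1}|\le C\theta^{jT}$. Hence $w_j$ converges exponentially to a point $p\in K$ with $\varphi_T(p)=p$. Let $\sigma$ be its orbit.

The past of $y^*$ approaches $\sigma$ exponentially without lying on it. If both eigenvalues of $\sigma$ had modulus one, the return map would have a Lipschitz constant arbitrarily close to $1$ near $p$, in a suitable norm. That would exclude exponential approach. The product of the eigenvalues is $1$, so $\sigma$ is hyperbolic, and $y^*\in Y_\sigma$.

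*Step 4: the trajectory of $s^*$ tends to $\sigma$.* We use the square $Q$ at $p$. By (N) there are points $(u_\pm,0)\notin\partial K$ with $0<\pm u_\pm<1$. Each of them either escapes or lies in the interior of $K$, which no trajectory from the line can enter. In both cases there is $v_0>0$ such that any trajectory from the line through $(u_\pm,v)$, $|v|\le v_0$, exits within a bounded time.

We call the numbers $\bar u=\lambda^{-j}u_\pm$, $j\ge0$, *barriers*. A trajectory from the line through $(\bar u,v)$, $|v|\le v_0$, exits within a time $D(\bar u)+C$. For every $0<|u|\le1$ there is a barrier of the same sign with $D(u)\le D(\bar u)\le D(u)+C$.

Fix a large $i$ and put $t_k=k-iT$. By (5) and Step 3, for large $k$ the arc $\varphi_{t_k}\gamma(J_k)$ lies in a small neighbourhood of $p$. The trajectories from $J_k$ thus cross $Q$ at times $t_k+O(1)$, in points $(u(s),v(s))$ with $|v|\le v_0$ that depend continuously on $s$. Write $R_n=\tau_n-t_k$, and note that $R_{n(k)}=\ell_k+iT$ is bounded.

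We claim that there is a constant $C_1$ such that, for $n\ge n(k)$ and $s,s'\in A_n$,

$$\big|\min\{D(u(s)),R_n\}-\min\{D(u(s')),R_n\}\big|\le C_1.\tag{7}$$

Suppose the second minimum exceeds the first by more than $C_1$. Then $D(u(s))<R_n-C_1$ and $D(u(s'))>D(u(s))+C_1$. For large $C_1$, a barrier $\bar u$ with $D(\bar u)\le D(u(s))+C$ lies between $u(s)$ and $u(s')$. By continuity $u$ takes this value on $A_n$. The corresponding trajectory has $\tau\le\tau_n-C_1+C$, which contradicts (3) if $C_1$ is large. This proves (7).

Assume now that $D^*=D(u(s^*))$ is finite for all large $k$ in our subsequence. Fix a number $\Theta$ larger than $C_1$ and than all $R_{n(k)}$. Choose $n\ge n(k)$ with

$$\Theta\le R_n-D^*\le\Theta+2T .$$

Then (7) gives $|D(u(s_n))-D^*|\le C_1$. The trajectory of $s_n$ is therefore in the rim $Q'$ at a time $\Theta+O(1)$ before its exit, where $O(1)$ depends on neither $\Theta$ nor $k$.

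Let $k\to\infty$. By (R2), $\varphi_{-t}(y^*)\in Q'$ for some $t=\Theta+O(1)$. For large $\Theta$ this is impossible, since the past of $y^*$ tends to $\sigma$, which is disjoint from the compact set $Q'$. Hence $u(s^*)=0$ for some $k$, which means $\gamma(s^*)\in W^s(\sigma)$. This also shows that $\sigma$ is unique.

*Step 5: period and eigenvalue.* Fix such a $k$. Now (7) gives $D(u(s_n))\ge R_n-C_1$. The trajectory of $s_n$ thus follows the linear map until a bounded time before its exit.

Choose a point $(u^*,0)$ on the past of $y^*$ that precedes the exit by more than this bound. By (R2), the trajectory of $s_n$ passes close to it, and it does so during one of its linear returns. So $\lambda^{j_n}u(s_n)\to u^*$ for suitable integers $j_n$.

By (2) and (R1), $(j_{n+1}-j_n)T_\sigma\to T$. Thus $j_{n+1}-j_n$ is eventually a constant $q\ge1$, and $T=qT_\sigma$. If $u'(s^*)\neq0$, then $s_n-s^*$ is asymptotic to a non-zero multiple of $\lambda^{-qn}$, and (1) follows. ∎

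Assume (N) and a transversal line. For each limit $s^*$ of a regular sequence, let $Y(s^*)$ collect the final limits $y^*$ of all regular sequences converging to $s^*$. The observer then has the following information.

1. **The list of orbits.** By Theorem 1, $Y(s^*)=Y_\sigma$, and these sets are disjoint for different orbits. The distinct sets $Y(s^*)$ correspond one to one to the visible orbits. Orbits with equal period and eigenvalue are thus counted separately.

2. **Primitive period and eigenvalue.** The least $T$ that occurs at $s^*$ is $T_\sigma$. For a sequence with this $T$, (1) gives $\lambda_\sigma$ together with its sign.

3. **Symmetry.** Let $g$ be a diffeomorphism of $M$ commuting with the flow. Since $gY_\sigma=Y_{g\sigma}$, it preserves $\sigma$ exactly when it preserves $Y(s^*)$. In that case take regular sequences converging to $s^*$ with final limits $y^*$ and $gy^*$, and with times $\tau_n$ and $\tau_n'$. Then $g$ acts on $\sigma$ as the time shift by $\lim(\tau_n'-\tau_n)$, the limit being taken modulo $T_\sigma$. This follows from (2), because $\varphi_{-a_{\rm out}(y)-iT_\sigma}(y)\to p$ as $i\to\infty$ for every $y\in Y_\sigma$.

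4. **Lengths of IOC.** Suppose the $s_n$ lie in distinct IOC. The one containing $s_n$ lies between $s^*$ and $s_{n-2}$. It contains an interval on which $\lambda^{j_n}u(s)$ covers a fixed neighbourhood of $u^*$. Its length is therefore comparable to $|\lambda_\sigma|^{-qn}$. Whenever the length ratios used in [3] converge, their limit is $|\lambda_\sigma|^q$.

5. **Short lines suffice.** Let $\sigma'$ be connected to a visible orbit $\sigma$ by transversal heteroclinic trajectories in $K$, in both directions. By the inclination lemma, $W^s(\sigma')$ crosses the line arbitrarily close to $s^*$, and $W^u(\sigma')$ reaches $\partial M$. Any piece of the line around $s^*$ thus yields all periodic orbits of a horseshoe containing $\sigma$.

It remains to show that (N) is the typical situation. Part (b) below is in the spirit of the theorem that, for generic area-preserving maps, boundaries of invariant complementary domains contain no periodic points [18].

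**Proof of Theorem 2.** Let $\Gamma$ be the compact set of points that stay in $M$ for all positive times. The sets $\varphi_t\Gamma$, $t\ge0$, have equal volume and decrease to $K$. So $\Gamma\setminus K$ has zero volume. Since $K$ is closed, the interior of $\Gamma$ is contained in $K$.

(a) Suppose $K$ is hyperbolic and contains an unstable branch. The local stable curves through the points of the branch lie in $\Gamma$ and fill a neighbourhood of the branch. Hence the branch lies in the interior of $K$, and not in $\partial K$.

(b) For a residual set of contact forms defining a given contact structure on a closed three-manifold, the Reeb flow has two properties.

- It has a *Birkhoff section* [19]. This is a compact immersed surface $\Sigma$ bounded by periodic orbits, whose interior is embedded and transversal to the flow, and which every trajectory meets within a bounded time $t_{\max}$.
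- Every stable and unstable branch of every hyperbolic periodic orbit contains a transversal homoclinic trajectory [20, Theorem 1.1].

Energy surfaces of nearby Hamiltonians are graphs over the given one along the Liouville field. Their flows are time changes of Reeb flows for the same contact structure, and the map from Hamiltonians to contact forms is continuous and open. Both properties therefore hold for a residual set of Hamiltonians. The convexity assumption on $M$ persists under small perturbations.

For the rest of the proof, invariant manifolds are those of the closed system. Suppose an unstable branch of $\sigma\subset K$ never leaves $M$. We show that $\sigma$ lies in the interior of $K$. This statement and its time reverse prove (b).

The branch lies in $K$ and crosses $W^s(\sigma)$ transversally. By the inclination lemma its closure contains $W^u(\sigma)$, so $W^u(\sigma)\subset K$.

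On each half of the $u$-axis in $Q$, choose a segment that ends in two transversal homoclinic points and whose interior contains a closed fundamental domain of the squared return map. Since $W^u(\sigma)$ crosses both halves of the $v$-axis transversally, arcs of $W^u(\sigma)$ approach this segment from above and from below. Together with short pieces of $W^s(\sigma)$ through the endpoints, they bound an arbitrarily thin strip $E$. Its long sides lie in $K$. Its short sides follow trajectories of $K$ closely for all positive times. Thus $\partial E\subset\Gamma$.

We claim that $E\subset\Gamma$ if $E$ is thin enough. A fixed thin rectangle around the segment is simply connected and misses the boundary orbits of $\Sigma$. It can therefore be pushed forward along the flow into the interior of $\Sigma$, in a bounded and continuously varying time. A thin strip does not leave $M$ during this time.

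Let $E_0$ be the image of $E$, and let $E_k$ be the iterates of $E_0$ under the return map of $\Sigma$. Each $E_k$ is a compact subset of the interior of $\Sigma$. Its area is at most that of $E$, and its frontier lies in $\Gamma$.

Let $Z\subset\Sigma$ be the compact set of points whose trajectory meets an exit or tangency point of $\partial M$ within the time $t_{\max}$. It is disjoint from $\Gamma$, and so has a distance $d>0$ from it in $\Sigma$. If a trajectory from $E$ left $M$, some $E_k$ would contain a point of $Z$. The open ball of radius $d$ about this point in the interior of $\Sigma$ is connected and misses the frontier of $E_k$. It would thus be contained in $E_k$. By compactness, the areas of such balls have a positive lower bound. This is impossible for a thin strip, which proves the claim.

Every point of $Q$ close to $p$ either lies on the $v$-axis or has an iterate in one of the two strips. A neighbourhood of $\sigma$ is therefore contained in $\Gamma$, and hence in $K$. ∎

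To illustrate the role of (N), consider a particle in a channel with two barriers of equal height,

$$H=\tfrac12\big(p_1^2+p_2^2+x_2^2\big)-\tfrac18\big(x_1^2-1\big)^2.\tag{8}$$

We take the energy $H=1$ and $M=\{|x_1|\le2\}$. The only hyperbolic periodic orbits sit at $x_1=\pm1$. Both have period $2\pi$ and eigenvalue $e^{2\pi}$. They are joined by saddle connections that bound an island, so (N) fails.

Let the line consist of the particles entering at $x_1=-2$ with $x_2=0$, $p_2>0$ and energy $s\in(-1,1)$ in the first degree of freedom. It is transversal. For $s>0$,

$$\tau(s)=\int_{-2}^{2}\frac{dx}{\sqrt{2s+(x^2-1)^2/4}}=2\log\frac1s+\text{const}+o(1)\qquad(s\to0),$$

since each barrier contributes $\log(1/s)$. Define $s_n>0$ by $\tau(s_n)=2\pi n$. The transverse oscillator then always exits with the same phase, so (R2) holds. Condition (R3) holds with $C=0$, because $\tau$ is monotonic. Finally, $s_n$ is asymptotic to a multiple of $e^{-\pi n}$.

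The sequence is thus regular with $T=2\pi$, and its ratio (1) tends to $e^{\pi}$. It imitates an orbit with Lyapunov exponent $1/2$, and the system has no such orbit. The remark in [3] that the method does not require hyperbolicity therefore needs a proviso such as (N). A generic small perturbation of (8) retains an island, by the KAM theorem, and satisfies (N), by Theorem 2. For the perturbed system the criterion is exact.

In summary, regular sequences on a transversal line give precisely the visible unstable periodic orbits, with their periods, eigenvalues and symmetries. This holds for all hyperbolic systems and for generic systems with mixed phase space. The criterion concerns limits, and we give no bound on the number of trajectories needed to recognise them. It uses final conditions, so the first method of [3], based on the time delay alone, is not covered. Genericity refers to general smooth perturbations of the Hamiltonian, and (N) is not verified here for particular models such as the magnetic dipole.
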